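\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma^\lambda}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The critical thickness of nanowires]{The critical thickness for dislocations in nanowire heterostructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the atomistic model of Lazzaroni, Palombaro and Schl\"omerkemper, a heterogeneous nanowire prefers dislocations once it is thick enough. We locate the threshold for small lattice misfit $\delta$. In two dimensions it equals $c_*\delta^{-1}(|\log\delta|+\log|\log\delta|+O(1))$, where $c_*$ is given by a biharmonic problem in a strip. We also compute the minimal energy to leading order, obtaining the van der Merwe law with its exact prefactor. In the three-dimensional model the threshold is of order $\delta^{-2}$.
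\end{abstract}
\maketitle
{\small\noindent{\bf Keywords:} Dislocations, Heterostructures, Critical thickness, Geometric rigidity, Airy stress function.\par
\noindent{\bf MSC:} 74B20, 74K10, 74N05, 49J45.}

\section*{Introduction}
When two crystals with different lattice constants are joined across a thin wire, the misfit may be absorbed elastically or by dislocations at the interface. The thickness at which the second mechanism takes over was estimated by Ertekin et al.\ \cite{egcs} and by Glas \cite{glas}, through an energy balance in linear elasticity. M\"uller and Palombaro \cite{mp} proved in a nonlinear continuum model that dislocations win in thick wires.

Lazzaroni, Palombaro and Schl\"omerkemper \cite{lps} studied the question for a lattice of harmonic springs. Their model has three parameters: the ratio $\lambda<1$ of the equilibrium distances, the thickness $k$, and a number $\rho$ that fixes the bonds across the interface, with $\rho=1$ in the defect-free case. The $\Gamma$-limit of their energy is a constant $\ga(\rho,k)$. For fixed $\lambda$, in dimension $N=2,3$, they showed that $\ga(1,k)$ grows like $k^N$ and $\ga(\lambda,k)$ like $k^{N-1}$. They asked for the largest $k_c$ such that the defect-free lattice is optimal for all $k\le k_c$, and posed the problem again in \cite{lps2}. The comparison for large $k$ was extended to longer-range interactions in \cite{alp} and studied in a continuum model in \cite{fpp}.

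We answer this question asymptotically as the misfit $\delta=1-\lambda$ tends to zero. In two dimensions we prove that
$$
k_c=\frac{c_*}{\delta}\Big(|\log\delta|+\log|\log\delta|+O(1)\Big),
$$
with $c_*$ defined in \eqref{cstar}. Up to the same error, dislocations are preferred at every larger thickness (Theorem \ref{thm:main}). The comparison includes all $\rho\in(0,1]$ and all admissible deformations; strains and rotations are not assumed to be small. We also find the leading terms of $\ga(1,k)$, $\ga(\lambda,k)$ and $\inf_\rho\ga(\rho,k)$ (Theorems \ref{thm:cost} and \ref{thm:law}).

In particular, a thick wire has energy $(2\sqrt3\pi)^{-1}\delta|\log\delta|$ per row, to leading order. This is the van der Merwe law. It has been derived in linear models of Peierls--Nabarro type \cite{dps,csa}. Corica and Spadaro \cite{csp} recently proved it up to multiplicative constants in a nonlinear continuum model, and a related scaling law for films is in \cite{agz}. The defects in \cite{csp} are arbitrary, whereas here their positions are determined by $\rho$. In return we obtain exact constants and the onset of the first dislocation.

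The difficulty is that near the threshold the energy is of order $|\log\delta|^2$, while competitors must be compared up to bounded errors, and up to errors $o(1)$ when a dislocation is next to the boundary. In Section \ref{sec:cost} we therefore complete the square in the discrete energy with a divergence-free stress. We split this stress into pieces living on single scales and linearise each piece about its own rotation, given by the rigidity estimate of \cite{fjm}. The errors are then summable over the scales. Airy functions and the Volterra solution are classical \cite{hl}; see \cite{cdm} for a variational treatment. The use of rigidity to linearise around a dislocation is due to Scardia and Zeppieri \cite{sz}, and \cite{adpp} gives the leading-order self-energy on the triangular lattice.

In Section \ref{sec:3d} we show that the three-dimensional model of \cite{lps,lps2} behaves differently: its threshold is of order $\delta^{-2}$. There we determine the order of magnitude but not the constant.

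\section{Setting of the model}\label{sec:set}
We recall the rescaled model of \cite{lps}. Let $w_1=(1,0)$, $w_2=(\frac12,\frac{\sqrt3}2)$, $w_3=w_2-w_1$, and write $x=\xi_1w_1+\xi_2w_2$. The atoms of the left phase have $\xi_1,\xi_2\in\Z$ and $\xi_1<0$. Those of the right phase have $\xi_1,\xi_2\in\rho\Z$ and $\xi_1\ge0$. Let $\mathcal T_\rho$ be their Delaunay triangulation, and let $\Om_k=\{0<\xi_2<k\}$ for an integer $k\ge1$. The edges and the triangles contained in $\overline\Om_k$ are called \emph{bonds} and \emph{cells}.

A continuous map $u\colon\overline\Om_k\to\R^2$ is \emph{admissible} if it is affine with positive Jacobian on each $T\cap\Om_k$, $T\in\mathcal T_\rho$, and $\D u$ equals $I$ far to the left and a constant matrix in $\frac\lambda\rho SO(2)$ far to the right. A bond of deformed length $l$ has energy
$$
(l-1)^2,\qquad (l-\lambda)^2,\qquad\text{or}\qquad \tfrac12(l-1)^2+\tfrac12(l-\lambda)^2,
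$$
according as it lies in the left phase, lies in the right phase, or crosses the interface. The total energy is $E(u)$, and $\ga(\rho,k)$ is its infimum over admissible maps. Prescribing the rotation on the right does not change the infimum \cite[Proposition 2.4]{lps}.

Throughout, $c$ and $C$ are positive absolute constants, $\delta$ is small, and
$$
L=|\log\delta|,\qquad \beta=1-\rho,\qquad p=\frac\rho\beta\in(0,\infty],\qquad a=1-\frac\lambda\rho=\frac\delta\rho-\frac1p .
$$
We set $\tau=w_2$, $\nu=(\frac{\sqrt3}2,-\frac12)$ and $\Gamma=\R\tau$. The indicator of $\{\xi_1>0\}$ is $\chi$.

We use two rigidity estimates. By \cite[Theorem 3.1]{fjm}, for a bounded Lipschitz domain $U\subset\R^N$ and $u\in H^1(U;\R^N)$,
\begin{equation}\label{fjm}
\min_{R\in SO(N)}\int_U|\D u-R|^2\le C(U)\int_U\dist^2(\D u,SO(N)),
\end{equation}
where $C(U)$ is invariant under dilations. By \cite[Lemma 2.2]{lps},
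\begin{equation}\label{cell}
\dist^2(F,SO(2))\le C\sum_{i=1}^3(|Fw_i|-1)^2\qquad\text{if }\det F>0 .
\end{equation}

\subsection{The bonds at the interface}
The interfacial atoms are $P_i=-w_1+iw_2$ and $Q_j=j\rho w_2$. Their Voronoi intervals in the two rows, projected on $\Gamma$, are $(i-1,i)$ and $((j-\frac12)\rho,(j+\frac12)\rho)$. Two atoms are joined when these intervals overlap. With the convention of \cite{lps} for ties, $P_i$ is joined to $Q_j$ exactly when
\begin{equation}\label{bonds}
j-\mu(j-1)\le i\le j+1-\mu(j),\qquad \mu(j):=\big\lfloor(j+\tfrac12)\beta+\tfrac12\big\rfloor .
\end{equation}
In particular $\{\xi_2=0\}$ is a union of edges, and the cells cover $\{0\le\xi_2\le k-2\}$.

If $\mu(j)=\mu(j-1)+1=m$, then $Q_j$ has five neighbours. We call it the $m$-th \emph{dislocation} and denote by $b_m$ its only edge across the interface. It lies within distance $\frac12$ of
$$
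z_m=t_m\tau,\qquad t_m=(m-\tfrac12)p .
$$
Let $s_m=t_m/k$ and let $n$ be the number of indices with $0<s_m<1$, so that $|n-k/p|\le\frac12$. A dislocation is \emph{interior} if its five neighbours lie in $\overline\Om_k$. The lattice is \emph{dislocated} if it has an interior dislocation.

\begin{lemma}\label{lem:basic}
For small $\delta$ and all $\rho$ and $k$ the following hold.
\begin{itemize}
\item[(i)] The edges of the five cells around an interior dislocation carry energy at least $c$. Moreover $\beta k\le C(E(u)+1)$ for every admissible $u$.
\item[(ii)] If the lattice is not dislocated, then $\ga(\rho,k)\ge\ga(1,k)$.
\item[(iii)] $\ga(1,k)\le C\delta^2k^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If the first claim failed, by compactness five unit equilateral triangles would close up around a point. But five angles $\pm\pi/3$ never add up to a multiple of $2\pi$. Among $Q_1,\dots,Q_{k-1}$ there are $\mu(k-1)\ge\beta k-1$ dislocations. All are interior, and each bond is counted for at most four of them.

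(ii) We have $\mu(k-1)=0$. Also $(k+1)\rho>k$, since otherwise $Q_k$ would be an interior dislocation. So both phases have $k+1$ rows, and by \eqref{bonds} the bonds and cells correspond to those for $\rho=1$. The values of an admissible map at the atoms thus give a competitor for $\ga(1,k)$ with the same energy.

(iii) Interpolate $x-\delta\zeta(\xi_1/k)x$, where $\zeta$ is smooth, $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$.
\end{proof}

\section{The linearised problem}\label{sec:lin}
For a symmetric matrix $e$ and a scalar function $\phi$ put
\begin{gather*}
W(e)=\tfrac2{\sqrt3}\sum_{i=1}^3(w_i\cdot ew_i)^2=\tfrac{\sqrt3}4\big(2|e|^2+(\operatorname{tr}e)^2\big),\qquad Y=\tfrac4{\sqrt3},\\
\sigma\phi=\Delta\phi\,I-\D^2\phi,\qquad S\phi=\Delta\phi\,I-\tfrac43\D^2\phi .
\end{gather*}
Then $\operatorname{div}\sigma\phi=0$, and for compactly supported $\phi$ a direct computation gives
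\begin{equation}\label{square}
W(e)=W(e-S\phi)+Y\sigma\phi:e-W(S\phi),\qquad \int W(S\phi)=\frac Y2\int(\Delta\phi)^2 .
\end{equation}

Let $\Phi\in H^2_0(\Om_1)$ be the unique solution of
\begin{equation}\label{Phi}
\int_{\Om_1}\Delta\Phi\,\Delta\psi=\int_0^1\partial_\nu\psi(s\tau)\,ds\qquad\text{for all }\psi\in H^2_0(\Om_1).
\end{equation}
For compactly supported $\psi$ the right-hand side equals $-\int\chi\Delta\psi$, so $\Delta\Phi+\chi$ is harmonic. By the $L^q$ theory of the Dirichlet problem with data in divergence form \cite[\S15]{adn}, $\Phi$ is in $W^{2,4}$ on bounded subsets of $\Om_1$, up to the boundary. Its extension by zero is therefore locally $C^{1,1/2}$. Define
\begin{equation}\label{cstar}
g(s)=\partial_\nu\Phi(s\tau),\qquad \bar g=\int_0^1g,\qquad g_*=\max_{[0,1]}g,\qquad c_*=\frac1{8\pi g_*}.
\end{equation}
We have $g(0)=g(1)=0$ and $g_*>\bar g=\|\Delta\Phi\|_2^2>0$. Since $-\Phi(\tau-x)$ also solves \eqref{Phi}, $g(s)=g(1-s)$. Hence $g(s_*)=g_*$ for some $s_*\in[\frac12,1)$.

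For small $h>0$, the symbol $C_h$ denotes any quantity bounded by $Ch^{-C}$.

\begin{lemma}\label{lem:approx}
There are smooth maps $\Phi_h$ and $V_h$ with the following properties.
\begin{itemize}
\item[(i)] $\Phi_h$ is supported in $\{|\xi_1|\le C_h,\ C_h^{-1}\le\xi_2\le1-C_h^{-1}\}$, with $|\D^2\Phi_h|+|\D^3\Phi_h|\le C_h$ and $\|\Phi_h-\Phi\|_{H^2}\le h$. The functions $g_h(s)=\partial_\nu\Phi_h(s\tau)$ are uniformly bounded in $C^{1/2}$, and $|g_h-g|\le h$.
\item[(ii)] $V_h$ is defined within distance $C_h^{-1}$ of $\Om_1$, with $|\D V_h|+|\D^2V_h|\le C_h$. In each of the regions $\pm\xi_1\ge C_h$, $\D V_h+\chi I$ is a constant skew matrix. Moreover
$$\|\sym\D V_h+\chi I+S\Phi_h\|_{L^2(\Om_1)}\le Ch.$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $T_\eta f$ be the mollification at radius $|\eta|/20$ of $f(\frac\tau2+(1+\eta)(x-\frac\tau2))$.

(i) Among the first $\lceil1/\eta\rceil$ unit blocks of the strip beyond $|\xi_1|=2$, choose one on each side where $\|\Phi\|_{H^2}^2\le C\eta$. Cut $\Phi$ off in these blocks, apply $T_\eta$, and call the result $\psi$. Then $\|\Delta\psi\|_2^2\le\|\Delta\Phi\|_2^2+C\eta$. On the segment $[0,\tau]$, $\D\psi$ is bounded in $C^{1/2}$ and $|\D\psi-\D\Phi|\le C\eta^{1/2}$. Hence \eqref{Phi} gives
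$$
\|\Delta(\psi-\Phi)\|_2^2=\|\Delta\psi\|_2^2-2\int_0^1\partial_\nu\psi(s\tau)\,ds+\bar g\le C\eta^{1/2}.
$$
Take $\eta=ch^4$ and $\Phi_h=\psi$.

(ii) Let $f$ be holomorphic with $\operatorname{Re}f'=\Delta\Phi+\chi$, and set $V=\frac43\D\Phi-f$. Then $\sym\D V+\chi I=-S\Phi$, which has $L^2$ norm at most $Ch$ outside the support of $\Phi_h$. By Korn's inequality, on one unit block beyond this support on each side, $V+\chi x$ is $Ch$-close in $H^1$ to an infinitesimal rigid motion. Use a cut-off to make it equal to that motion from there on. The new map $V$ satisfies the last estimate in (ii). After subtracting an infinitesimal rotation, Korn's inequality along the blocks bounds $\D V$ by $C_h$ in $L^2$ of every unit block. Put $V_h=(1-\eta)^{-1}T_{-\eta}V$. The operator $T_{-\eta}$ is bounded on $L^2(\Om_1)$, and it changes $\chi$ and $S\Phi_h$ by at most $C\eta^{1/2}$ and $C_h\eta$ in this space. A suitable power of $h$ can therefore be taken as $\eta$.
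\end{proof}

\section{The minimum cost of a deformation}\label{sec:cost}
In this section $\eps:=\delta+\beta+k^{-1/2}$ is sufficiently small. We take $h=\eps^\kappa$, with an absolute $\kappa>0$ so small that $C_h\eps\le h$ for each of the finitely many $C_h$ below.

Let $\Om^b$ be the union of the \emph{bulk} cells, those with all vertices in one phase. The other cells lie in the \emph{layer} $\{-1\le\xi_1\le0\}$. Put $\ell=1-a\chi$, and define the symmetric strain $e$ on $\Om^b$ by $w_i\cdot ew_i=|\D u\,w_i|-\ell$. The integral of $W(e)$ over a bulk cell is half the energy of its edges. Thus
$$
E(u)=\int_{\Om^b}W(e)+E'(u),
$$
where $E'\ge0$ consists of the bonds across the interface and half the energy of the bonds on $\partial\Om^b$.

\subsection{Discrete rigidity}
For $\psi\in C^\infty_c(\Om_k)$ define
$$
\II(\psi)=\sum_m\partial_\nu\psi(z_m)-\frac\delta\rho\int_\Gamma\partial_\nu\psi .
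$$

\begin{lemma}\label{lem:rig}
Let $J\subset[0,k-2]$ be an interval of length $r\ge20$, let $K\ge1$ be an integer, and set $D=\{-1-Kr<\xi_1<Kr,\ \xi_2\in J\}$. For admissible $u$, let $E_D$ be the energy of the edges of the cells meeting $D$. If $\psi$ is smooth and supported in $D$, at distance at least $5$ from $\partial D$, then
$$
\Big|\int_{\Om^b}\sigma\psi:e-\II(\psi)\Big|\le CK^3\|\D^2\psi\|_\infty\Big(E_D+1+\sqrt{r(E_D+1)}\Big).
$$
\end{lemma}
\begin{proof}
\emph{Step 1: a stress-free field.} Set $A=\ell I$ outside the layer. On a triangle $P_iP_{i+1}Q$, let $A$ map $Q-P_i$ to $w_1$ and $Q-P_{i+1}$ to $w_1-w_2$. On a triangle $PQ_jQ_{j+1}$, let it map $Q_j-P$ to $w_1-w_2$ and $Q_{j+1}-P$ to $w_1$. Both $A$ and $A^{-1}$ are bounded, and $\det A>0$.

The field $A+\frac\delta\rho\chi I$ gives each edge the same image from both sides, except for the edges $b_m$. These, oriented from left to right, have image $w_1$ from below and $w_1-\tau$ from above. For a constant matrix $M$ and a triangle $T$,
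$$\int_T\sigma\psi:M=\int_{\partial T}(\D\psi)^\perp\cdot M\mathbf t,$$
where $\mathbf t$ is the unit tangent and both $\mathbf t$ and $\perp$ are taken anticlockwise. We sum over the triangles and use $\nu^\perp=\tau$ and $\int\chi\Delta\psi=-\int_\Gamma\partial_\nu\psi$. This gives
\begin{equation}\label{curl}
-\int\sigma\psi:A=\sum_m\frac1{|b_m|}\int_{b_m}\partial_\nu\psi-\frac\delta\rho\int_\Gamma\partial_\nu\psi .
\end{equation}
By Lemma \ref{lem:basic}(i), at most $CE_D$ dislocations lie within distance $2$ of the support of $\psi$. Hence \eqref{curl} differs from $\II(\psi)$ by at most $C\|\D^2\psi\|_\infty E_D$.

\emph{Step 2: one rotation for both phases.} Let $D^\pm$ be the parts of $D$ on the two sides of the layer. Each is a chain of $K$ rhombi, so \eqref{fjm} and \eqref{cell} give rotations $R^\pm$ with $\int_{D^\pm}|\D u-\ell R^\pm|^2\le CK^2E_D$. By the Poincar\'e and trace inequalities, $u(t\tau-w_1)$ and $u(t\tau)$ differ from affine functions of $t$ with slopes $R^-\tau$ and $(1-a)R^+\tau$ by at most $CK^2rE_D$ in squared $L^2(J)$ norm. The energy controls the lengths of the edges in the layer, so
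$$
\int_J|u(t\tau)-u(t\tau-w_1)|^2\,dt\le C(r+E_D).
$$
It follows that $r^2|R^-\tau-(1-a)R^+\tau|^2\le CK^2(E_D+1)$. The same bound then holds for $r^2|R^+-R^-|^2$. With $R=R^-$ we get
$$\int_{D^\pm}|\D u-RA|^2\le CK^3(E_D+1).$$

Let $T$ be a layer cell meeting the support of $\psi$, let $E_T$ be the energy of its edges, and put $F=\D u\,A^{-1}$ on $T$. A bond across the interface has energy at least $\delta^2/4$. Thus $\delta^2\le CE_T$, and \eqref{cell} gives $\dist^2(F,SO(2))\le CE_T$. The cell $T$ shares an edge parallel to $\tau$ with a bulk cell $T'\subset D$, so $|(F-R)\tau|\le|(\D u-RA)_{|T'}|+\delta$. A planar rotation is determined by its action on $\tau$. Summing over $T$, we conclude that
\begin{equation}\label{onerot}
\int_{\operatorname{supp}\psi}|\D u-RA|^2\le CK^3(E_D+1).
\end{equation}

\emph{Step 3: linearisation.} For all vectors $y\ne0$ and $z$,
$$0\le|y+z|-|y|-\frac{y\cdot z}{|y|}\le\frac{|z|^2}{2|y|}.$$
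Hence $|e-\sym(R^T\D u-A)|\le C|\D u-RA|^2$ on $\Om^b$. Since $\int\sigma\psi:R^T\D u=0$,
$$
\Big|\int_{\Om^b}\sigma\psi:e+\int\sigma\psi:A\Big|\le C\int_{\Om^b}|\D^2\psi||\D u-RA|^2+C\int_{\Om_k\setminus\Om^b}|\D^2\psi||\D u-RA| .
$$
The part of the layer in $D$ has area at most $r$. The claim follows from \eqref{onerot}, the Cauchy--Schwarz inequality and Step 1.
\end{proof}

\subsection{Expansion of the energy}
Fix a smooth $\theta\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Let $r_0\ge4$ and $r_*\ge2r_0$ be large absolute constants, chosen below. Set
$$
\Lambda_r(y)=\int_{r_0}^r\theta\Big(\frac{|y|}s\Big)\frac{ds}s,\qquad r_m=\frac{\min\{p,k-t_m\}}{30},\qquad \MM=\{m\ge1:r_m\ge r_*\}.
$$
On $r_0\le|y|\le r/2$, the function $\Lambda_r$ is $-\log|y|$ plus a constant. For $\alpha\in\{a,\delta/\rho\}$ define
$$
\phi_0=-\alpha k^2\Phi_h(x/k),\qquad \phi_m=\frac{x\cdot\nu}{4\pi}\Lambda_{r_m}(x-z_m),\qquad \phi'=\sum_{m\in\MM}\phi_m,
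$$
and $\phi=\phi_0+\phi'$. Note that $|\D^2\phi_0|\le C_h|\alpha|$ and $|\D^2\phi_m|\le C/\max\{r_0,|x-z_m|\}$. Finally, put
\begin{gather*}
\RR(u)=\int_{\Om^b}W(e-S\phi)+E'(u)\ge0,\qquad \Sigma=\sum_{m\in\MM}\log r_m,\\
G=\Big(\frac\delta\rho-\alpha\Big)k\int_0^1g_h-\sum_{m=1}^ng_h(s_m),\qquad \FF=\frac{\bar g}2\alpha^2k^2+\alpha kG+\frac\Sigma{8\pi}.
\end{gather*}
For $\rho=1$ the sums over $m$ are empty.

\begin{proposition}\label{prop:exp}
There is a constant $C_1$, independent of $r_*$, such that every admissible $u$ satisfies
\begin{equation}\label{exp}
|E(u)-\RR(u)-Y\FF|\le\tfrac12\RR(u)+C_1\#\MM+Ch\big(1+E(u)+\alpha^2k^2+\Sigma\big).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{square},
$$
E=\RR+Y\int_{\Om^b}\sigma\phi:e-\frac Y2\int(\Delta\phi)^2+\int_{\Om_k\setminus\Om^b}W(S\phi).
$$
The last integral involves only the layer and is at most $C\#\MM+C_h\alpha^2k$.

We first replace $\int_{\Om^b}\sigma\phi:e$ by $\II(\phi)$. For $\phi_0$, apply Lemma \ref{lem:rig} with $J=(0,k-2)$ and $K=C_h$. The error is at most
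$$
C_h|\alpha|\Big(E+1+\sqrt{k(E+1)}\Big)\le C_h\eps\,(1+E+\alpha^2k^2).
$$

The function $4\pi\phi_m$ is the integral against $ds/s$ of the functions $(x\cdot\nu)\theta(|x-z_m|/s)$, whose Hessians are bounded by $C/s$. Apply the lemma to each of them with $K=1$ and $J=(t_m-3s,t_m+3s)$. The cells meeting $D$ lie in $B(z_m,10s)$, and the balls $B(z_m,10r_m)$ are disjoint. Let $\RR_m$ be the part of $\RR$ coming from $B(z_m,10r_m)$. Then
$$
E_D\le C\RR_m+C\int_{B(z_m,10s)}|\D^2\phi|^2\le C\RR_m+C\log s+C_h\alpha^2s^2 .
$$
So the error for $\phi_m$ is at most
$$
C\int_{r_0}^{r_m}s^{-3/2}(E_D+1)\,ds\le Cr_0^{-1/2}\RR_m+C+C_h\alpha^2r_m^{3/2},
$$
with $C$ independent of $r_0$. We have $\sum\RR_m\le\RR$ and $\sum r_m^{3/2}\le k^{3/2}\le\eps k^2$. For large $r_0$ these errors are covered by the right-hand side of \eqref{exp}.

It remains to compute $\II(\phi)-\frac12\|\Delta\phi\|_2^2$. By Lemma \ref{lem:approx},
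$$
\II(\phi_0)-\tfrac12\|\Delta\phi_0\|_2^2=\alpha kG+\alpha^2k^2\big(\tfrac12\bar g+O(h)\big).
$$
The $\phi_m$ have disjoint supports, and $\Delta\phi_m=-\frac{x\cdot\nu}{2\pi|x-z_m|^2}$ for $r_0<|x-z_m|<r_m/2$. Hence both $\partial_\nu\phi_m(z_m)$ and $\|\Delta\phi_m\|_2^2$ equal $\frac1{4\pi}\log r_m+O(1)$. This produces $\Sigma/(8\pi)+O(\#\MM)$. By \eqref{Phi}, the terms left over are
$$
-\frac\delta\rho\int_\Gamma\partial_\nu\phi'-\int\Delta\phi_0\Delta\phi'=\Big(\alpha-\frac\delta\rho\Big)\int_\Gamma\partial_\nu\phi'+O\big(h|\alpha|k\sqrt\Sigma\big).
$$
Since $|\alpha-\delta/\rho|\le1/p$ and $0\le\int_\Gamma\partial_\nu\phi_m\le p$, they are also covered by \eqref{exp}.
\end{proof}

\subsection{Upper bound}
Because \eqref{exp} is two-sided, it suffices to construct a deformation for which $\RR$ is small.

\begin{proposition}\label{prop:up}
If $\rho=1$, there is an admissible $u$ with $\RR(u)\le Ch\delta^2k^2$. If $p\le2k$, there is one with
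$$
\RR(u)\le C\Big(ha^2k^2+(\alpha-a)^2k^2+\frac kp+\log\frac p{d_0}\Big),\qquad d_0=\max\big\{1,\min_m|k-t_m|\big\}.
$$
\end{proposition}
\begin{proof}
\emph{Step 1: the displacement.} Start from $akV_h(x/k)$. For $\pm\xi_1\ge C_hk$, the identity plus its gradient is $\ell I$ plus a constant skew matrix of size $C_h|a|$. This matrix is within $C_ha^2$ of $\ell SO(2)$. On a further block of length $k$ on each side, we use a cut-off to pass to an affine map for which the matrix is exactly in $\ell SO(2)$. The correction has gradient $O(C_ha^2)$ there. The resulting field $v_0$ satisfies $|\D v_0|+k|\D^2v_0|\le C_h|a|$.

If $\rho=1$ put $v'=0$. Otherwise, for $m\in\Z$ and $y=x-z_m$, let
$$
v_m=\frac{\Lambda_{p/2}(y)}{6\pi}\,\nu+\Big(\theta\big(\tfrac{2|y|}p\big)-\theta\big(\tfrac{|y|}{r_0}\big)\Big)\Big(\frac{(y\cdot\nu)\,y}{3\pi|y|^2}-\frac\tau{2\pi}\arctan\frac{y\cdot\tau}{y\cdot\nu}\Big).
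$$
This is a truncated Volterra field, smooth up to $\Gamma$ from each side. Let $m\in\MM$ and $r_0<|y|<r_m/2$, and use $z=y\cdot\nu+i\,y\cdot\tau$ as complex coordinate. Up to a constant on each side, $v_m$ then equals $-\frac1{2\pi}\log z-\frac43\D\phi_m$. Hence $\sym\D v_m=S\phi_m$ in this annulus.

The function
$$
f(t)=\frac tp-\Big\lfloor\frac tp+\frac12\Big\rfloor+\frac12\sum_m\theta\big(\tfrac{2|t-t_m|}p\big)\sgn(t-t_m)
$$
extends across the points $t_m$ to a fixed smooth periodic function of $t/p$. Set
$$v'=\sum_mv_m+\chi\,\theta(|x\cdot\nu|/p)f(x\cdot\tau)\,\tau.$$
The jump of $v'$ at $t\tau$, right trace minus left trace, is a bounded multiple of $\tau$. At distance more than $r_0$ from the $z_m$ it equals
\begin{equation}\label{jump}
\big(t/p-\lfloor t/p+\tfrac12\rfloor\big)\tau .
\end{equation}
The field $v'$ vanishes for $|x\cdot\nu|\ge p$. With $d(x)=\max\{r_0,\min_m|x-z_m|\}$, we have $|\D v'|\le C/d$ and $|\D^2v'|\le C/d^2$ on either side of $\Gamma$.

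\emph{Step 2: admissibility.} Let $v=v_0+v'$, and let $u$ interpolate $x+v(x)$ at the vertices of all triangles meeting $\Om_k$. On $\Gamma$ we use the right trace. For large $r_0$ the gradient of $v$ is uniformly small, so the triangles outside the layer keep their orientation. A triangle in the layer has its base parallel to $\tau$, and a jump along $\tau$ does not change its signed area. So it keeps its orientation too. After a rotation, $u$ is admissible.

\emph{Step 3: the bulk.} The strain $e$ vanishes for $|\xi_1|\ge C_hk$. On each bulk cell,
$$
|e-\sym\D v-a\chi I|\le C\sup\big(|\D^2v|+|\D v|^2\big).
$$
The squared $L^2$ norm of this error is at most $C_h(a^2+a^4k^2)+Ck/p$. On the bounded region where $e$ or $\phi$ is nonzero, Lemma \ref{lem:approx}(ii) gives
$$
\|\sym\D v_0+a\chi I-S\phi_0\|_2^2\le Cha^2k^2+C(\alpha-a)^2k^2 .
$$
The term of $v'$ containing $f$ has gradient $O(1/p)$ on an area $O(kp)$. Now consider $\sym\D v_m-S\phi_m$, with $\phi_m:=0$ for the indices $m\in\Z$ outside $\MM$. Only $O(k/p)$ of these fields are nonzero in $\Om_k$. If $|k-t_m|\ge p/2$, then either $r_m\ge p/60$ and $m\in\MM$, or $z_m$ is at distance at least $cp$ from the strip. In both cases the squared $L^2(\Om_k)$ norm is $O(1)$. For the remaining index, if there is one, it is at most $C\log(p/d_0)$.

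\emph{Step 4: the term $E'$.} Let $Q_j$ be at distance more than $r_0$ from the $z_m$. Then $\mu(j-1)=\mu(j)=\lfloor j\beta+\frac12\rfloor$. By \eqref{bonds}, the two bonds across the interface at $Q_j$ are $w_1+(\mu(j)-j\beta)\tau$ and this vector minus $\tau$. Since $j\rho/p=j\beta$, adding the jump \eqref{jump} turns them into the unit vectors $w_1$ and $w_1-w_2$. So their energy is at most $C(\delta^2+\sup|\D v|^2)$, with the supremum taken near the bond. The other bonds across the interface number $O(k/p)$ and have bounded energy. A bond on $\partial\Om^b$ has energy at most $C(a^2+\sup|\D v|^2)$, and zero energy if $|\xi_1|\ge C_hk$. Summing, and using $\delta\le|a|+1/p$, we find $E'\le C_ha^2k+Ck/p$.
\end{proof}

\begin{theorem}\label{thm:cost}
If $\delta+k^{-1/2}$ is small, then
\begin{equation}\label{coh}
\Big|\ga(1,k)-\frac{2\bar g}{\sqrt3}\,\delta^2k^2\Big|\le C(\delta+k^{-1/2})^\kappa(1+\delta^2k^2).
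\end{equation}
If $\delta$ is small and $k\ge1/\delta$, then
\begin{equation}\label{vdm}
\Big|\ga(\lambda,k)-\frac{\delta kL}{2\sqrt3\,\pi}\Big|\le C(\delta k+L).
\end{equation}
\end{theorem}
\begin{proof}
For the lower bounds use \eqref{exp} and $\RR\ge0$. For the upper bounds use \eqref{exp} and Proposition \ref{prop:up}. If $\rho=1$, then $\alpha=\delta$ and $\FF=\frac12\bar g\delta^2k^2$. If $\rho=\lambda$, take $\alpha=a=0$, so that $\FF=\Sigma/(8\pi)$. Since $r_m=p/30$ for $m<n$ and $p=\lambda/\delta$, we have $\Sigma=\delta kL+O(\delta k+L)$. Finally, $hL\le1$ in this case.
\end{proof}

\section{The critical thickness}\label{sec:crit}
\begin{theorem}\label{thm:main}
Let $k^*=c_*\delta^{-1}(L+\log L)$. There are $\delta_0,K_0>0$ such that the following hold for $0<\delta\le\delta_0$.
\begin{itemize}
\item[(i)] If $1\le k\le k^*-K_0/\delta$, then $\ga(\rho,k)\ge\ga(1,k)$ for all $\rho\in(0,1]$. The inequality is strict whenever the lattice is dislocated.
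\item[(ii)] If $k\ge k^*+K_0/\delta$, then $\ga(\rho,k)<\ga(1,k)$ for some $\rho\in[\lambda,1)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $X(k)=\log k-\delta k/c_*$. This function is concave, and it decreases for $k\ge c_*/\delta$. For fixed $y$, as $\delta\to0$,
\begin{equation}\label{X}
X(k^*+y/\delta)=\log c_*-y/c_*+o(1).
\end{equation}

\emph{Proof of} (i). By Lemma \ref{lem:basic}(ii), it suffices to reach a contradiction if the lattice is dislocated and $\ga(\rho,k)\le\ga(1,k)$. Take an admissible $u$ with $E(u)\le\ga(1,k)+\delta$. Parts (i) and (iii) of the same lemma give
$$
k\ge c/\delta,\qquad E(u)+\beta k\le CL^2,\qquad\text{and hence}\quad n\le CL^2,\quad\eps\le C\delta^{1/2}.
$$
Thus $h$ and $\beta$ are bounded by a positive power of $\delta$. Since $X(c/\delta)=L+O(1)$, concavity and \eqref{X} give $X:=X(k)\ge K_0/c_*-C$. We take $K_0$ large, so that in particular $X\ge0$.

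Use \eqref{exp} with $\alpha=\delta/\rho$ and subtract \eqref{coh}. With $C_2=8\pi C_1/Y$ we obtain
\begin{equation}\label{key}
\frac12\RR(u)+\frac Y{8\pi}\sum_{m=1}^nT_m\le o(1),\qquad T_m:=(\log r_m-C_2)\mathbf 1_{\MM}(m)-8\pi\delta k\,g(s_m).
\end{equation}
We now fix $r_*$ with $\log r_*\ge C_2+2$. Let $q_m=\max\{g(s_m),0\}/g_*\in[0,1]$, so that
$$8\pi\delta k\,g(s_m)\le q_m(\log k-X).$$
Choose $s_0\in(0,\frac14)$ such that $g\le g_*/2$ outside $[s_0,1-s_0]$. Note that $p\ge ck/(n+1)\ge30k^{2/3}$. There are three kinds of indices.
\begin{itemize}
\item[(a)] If $s_m\in[s_0,1-s_0]$, then $r_m\ge ck/(n+1)$. So $m\in\MM$ and $T_m\ge X-\log(n+1)-C$.
\item[(b)] If $s_m\notin[s_0,1-s_0]$ and $r_m\ge k^{2/3}$, then $q_m\le\frac12$. So $m\in\MM$ and $T_m\ge\frac16\log k-C_2$.
\item[(c)] If $r_m<k^{2/3}$, then $m=n$ and $1-s_m\le30k^{-1/3}$. H\"older continuity gives $q_m\le Ck^{-1/6}$. So $T_m\ge2\cdot\mathbf 1_{\MM}(m)-o(1)$.
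\end{itemize}
If $n$ exceeds an absolute constant $n_0$, at least $s_0n/2$ indices have $s_m<s_0$, and these are of kind (b). Then $\sum T_m\ge cn\log k-Cn\log(n+1)$. Since $n\le CL^2$, this contradicts \eqref{key}.

Hence $n\le n_0$. For large $K_0$ and small $\delta$ we then have $T_m\ge1$ for every $m\in\MM$, and $T_m\ge-o(1)$ otherwise. By \eqref{key}, $\MM$ is empty and $\RR(u)=o(1)$. But now $|\D^2\phi|\le C_h|\alpha|=o(1)$, so the energy of any five cells is $o(1)$. This contradicts Lemma \ref{lem:basic}(i).

\emph{Proof of} (ii). By Theorem \ref{thm:cost}, there is an absolute $K_1$ such that $\rho=\lambda$ works for $k\ge K_1L/\delta$. For smaller $k$, choose $\rho$ so that $p=2s_*k$. Then $\rho\in[\lambda,1)$, $n=1$ and $s_1=s_*$, and both $r_1$ and $d_0$ are comparable to $k$. Take $\alpha=\delta/\rho$, so that $(\alpha-a)k\le1$. Proposition \ref{prop:up} gives an admissible $u$ with $\RR(u)\le C$. By \eqref{exp} and \eqref{coh},
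$$
\ga(\rho,k)\le\ga(1,k)+\frac Y{8\pi}X(k)+C .
$$
For large $K_0$, the monotonicity of $X$ and \eqref{X} make the right-hand side smaller than $\ga(1,k)$.
\end{proof}

The same estimates give the minimal energy on both sides of the threshold.

\begin{theorem}\label{thm:law}
Let $y=\delta k$ and $y_0=L/(8\pi\bar g)$. As $\delta\to0$, uniformly in $k\ge1/\delta$,
$$
\inf_{\rho\in(0,1]}\ga(\rho,k)=(1+o(1))\,\gamma_0,\qquad
\gamma_0:=\frac{2\bar g}{\sqrt3}\begin{cases}y^2&\text{if }y\le y_0,\\ 2y_0y-y_0^2&\text{if }y\ge y_0.\end{cases}
$$
\end{theorem}
\begin{proof}
For $y\le c_*L/2$ this follows from Theorem \ref{thm:main}(i) and \eqref{coh}. Assume $y\ge c_*L/2$, so that $\gamma_0\ge cyL\ge cL^2$. Observe that
\begin{equation}\label{minb}
\gamma_0=Y\min_{b\ge0}\Big(\frac{\bar g}2(y-b)^2+\frac{bL}{8\pi}\Big).
\end{equation}
We use $\alpha=a$. Then $G$ is the error of a Riemann sum for $g_h$ with mesh $p/k$, multiplied by $k/p$. The $C^{1/2}$ bound gives $|G|\le C\sqrt{k/p+1}$, whence
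\begin{equation}\label{cross}
|akG|\le L^{-1/2}a^2k^2+CL^{1/2}(k/p+1).
\end{equation}

For the lower bound, by \eqref{vdm} we need only consider $\rho$ and $u$ with $E(u)\le CyL$. Then $\beta\le C\delta L$ by Lemma \ref{lem:basic}(i), and so $\Sigma\ge(1-o(1))(k/p-2)_+L$. From \eqref{exp} and \eqref{cross} we get
$$
E(u)\ge(1-o(1))\,Y\Big(\frac{\bar g}2a^2k^2+\frac{kL}{8\pi p}\Big)-CL .
$$
With $b=\beta k$ we have $|a|k\ge|y-b|$ and $k/p\ge b$. Thus \eqref{minb} gives $E(u)\ge(1-o(1))\gamma_0$.

For the upper bound, take $\rho=1$ if $y\le y_0+1$. Otherwise take $\beta k=y-y_0$. Then $p\le k$, $ak=y_0/\rho$ and $\log p\le(1+o(1))L$. So \eqref{cross} gives $Y\FF\le(1+o(1))\gamma_0$, and Proposition \ref{prop:up} gives a $u$ with $\RR(u)=o(\gamma_0)$. We conclude by \eqref{exp}.
\end{proof}

\section{Remarks}
Since $g_*>\bar g$, the threshold $c_*L/\delta$ is strictly below the value $y_0/\delta$ at which the leading-order energy changes form. A single well-placed dislocation is already profitable before a uniform array is. Comparing only $\rho=1$ with $\rho=\lambda$ gives $2y_0/\delta$, by Theorem \ref{thm:cost}, and so overestimates $k_c$ by a factor greater than two.

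The function $g$ can be computed by a Fourier transform along the strip. Let $b=1/\sqrt3$, and let $B_\xi$ be the solution of $(\partial_y^2-\xi^2)^2B_\xi=0$ that has the same value and derivative as $e^{-ib\xi y}$ at $y=\pm1$. Then
$$
g\Big(\frac{1+y}2\Big)=\frac9{32\pi}\int_0^\infty\operatorname{Re}\Big[\frac43-e^{ib\xi y}\Big(B_\xi(y)+\frac{ib}\xi B_\xi'(y)\Big)\Big]\frac{d\xi}{\xi^2}.
$$
A non-rigorous quadrature gives $g(\frac12)\approx0.062$. This would mean $c_*\approx0.65$ if the maximum of $g$ is at the midpoint, which we have not proved. Nothing above depends on this paragraph.

Theorem \ref{thm:main} does not decide the comparison in the window $|k-k^*|<K_0/\delta$. We expect the next term of the expansion to involve the nonlinear core energy of the dislocation.

\section{A three-dimensional model}\label{sec:3d}
Consider the face-centred cubic model of \cite[Section 5]{lps}, normalised as in \cite{lps2} so that nearest neighbours are at distance one. The generators are
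$$\mathrm v_1=(\sqrt2,0,0),\qquad \mathrm v_2=\tfrac1{\sqrt2}(1,1,0),\qquad \mathrm v_3=\tfrac1{\sqrt2}(0,1,1).$$
In the coordinates $x=\sum\xi_i\mathrm v_i$, the two phases are defined as before and the wire is $\{0<\xi_2,\xi_3<k\}$. The bonds are the edges of the Delaunay tessellation, refined in degenerate cases, and have the same energies as before. Admissible maps are piecewise affine, preserve orientation, and send the cells to convex sets. Let $\ga_3(\rho,k)$ be the minimum cost.

On a regular tetrahedron or octahedron of side one, admissible maps satisfy
\begin{equation}\label{cell3}
\dist^2(\D u,SO(3))\le C\sum(l-1)^2,
\end{equation}
where the sum runs over the deformed edge lengths $l$; see \cite[Lemmas 5.2, 5.3]{lps} and \cite{lps2}. These two papers treat the cells cut by the lateral boundary differently. The following proof applies to both conventions.

\begin{theorem}\label{thm:3d}
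There is $k_0$ such that, for small $\delta$ and $k\ge k_0$,
$$
c\delta^2k^3\le\ga_3(1,k)\le C\delta^2k^3,\qquad ck^2\le\inf_{\rho\in(0,1)}\ga_3(\rho,k)\le Ck^2 .
$$
Consequently $\rho=1$ is strictly optimal for $k_0\le k\le c\delta^{-2}$, and it is not optimal for $k\ge C\delta^{-2}$.
\end{theorem}
\begin{proof}
The upper bounds follow from the construction in Lemma \ref{lem:basic}(iii) for $\rho=1$, and from the identity map for $\rho=\lambda$.

Let $\rho=1$. Take two parallelepipeds of size comparable to $k$ well inside the wire, with a common face on $\{\xi_1=0\}$. Apply \eqref{cell3} and \eqref{fjm} on each. For the cells at the interface we use again that the crossing bonds have energy at least $\delta^2/4$. In $L^2$ of the common face, $u$ is then within $C\sqrt{kE(u)}$ of two affine maps with gradients in $SO(3)$ and in $\lambda SO(3)$. Any two such maps are at distance at least $c\delta k^2$ there. Thus $E(u)\ge c\delta^2k^3$.

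Now let $\rho<1$. The interfacial planes carry parallel triangular lattices with spacings $1$ and $\rho$, and are at distance $b=\sqrt{2/3}$. Project both orthogonally onto one plane. Their Voronoi cells become translates of hexagons $H$ and $\rho H$, where $H$ has circumradius $1/\sqrt3$.

\emph{Step 1: a left atom $P$ and a right atom $q$ are joined if their open hexagons overlap.} Take a point of the overlap. Its distances $d_P,d_q$ from the two projected atoms satisfy $d_P^2\le b^2/2$ and $d_q^2\le\rho^2b^2/2$. On the normal line through it, the point equidistant from $P$ and $q$ lies at height
$$t=\frac b2+\frac{d_q^2-d_P^2}{2b}\in\Big[\frac b4,\frac{3b}4\Big]$$
above the plane of $P$. The closed ball with this centre through $P$ and $q$ contains no other atom of the two planes. It misses all other lattice planes, because $d_P^2+t^2<(t+b)^2$ and $d_q^2+(b-t)^2<(b-t+\rho b)^2$. So the Voronoi cells of $P$ and $q$ share a facet.

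\emph{Step 2: every interfacial atom $P$ of the left phase is joined to a whole rhombus.} Its projection $z$ lies in an equilateral triangle formed by the centre of a small hexagon and one of its sides $[A,B]$. The vectors from the vertices of this triangle to $A$, or to $B$, are zero or vertices of $\rho H$. Hence $A,B\in z+\rho H$, which is in the interior of $z+H$ because $\rho<1$. By Step 1, $P$ is joined to the four atoms whose hexagons contain $A$ or $B$. These form a rhombus with short diagonal $q_1q_2$ and long diagonal $q_3q_4$.

\emph{Step 3: each such $P$ costs energy at least $c$.} The two triangles of the rhombus are faces of a tetrahedron and an octahedron of the right phase, which share a face. Let $\eta^2$ be the energy of the edges of these two cells and of the four bonds $Pq_i$. Apply \eqref{cell3} and \eqref{fjm} on the union of the cells, after rescaling. The points $u(q_i)$ are then within $C\eta$ of the vertices $y_i$ of a planar rhombus with diagonals $\lambda$ and $\sqrt3\lambda$, with $C$ independent of $\rho$. Every $x\in\R^3$ satisfies
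$$
|x-y_3|^2+|x-y_4|^2-|x-y_1|^2-|x-y_2|^2=\lambda^2 .
$$
For $x=u(P)$ the four distances are $1+O(\eta)$, so $\eta\ge c$.

For $k\ge k_0$, at least $ck^2$ atoms $P$ have this whole configuration inside the wire. Each bond is used for boundedly many of them. Therefore $E(u)\ge ck^2$.
\end{proof}

The exponent $2$ comes from the Delaunay rule, which adds frustrated bonds over the whole interface as soon as $\rho<1$. It is a property of this model and should not be read as a prediction for real wires. We do not know whether $\delta^2$ times the three-dimensional threshold has a limit.

\end{document}
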